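\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Saturation of colour factors]
{On the Loop Order at which Colour Factors Span All Invariant Tensors}
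\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The colour factor of a Feynman diagram of pure Yang--Mills theory is a
tensor invariant under all automorphisms of the gauge algebra. For every
simple Lie algebra we show that connected diagrams with a bounded number
of loops span all such tensors, whatever the number of legs. We prove that
the least bound is the dual Coxeter number minus one for all $\sll_N$, for
$\so_N$ with $N\ge10$, and for $\spp_{2r}$ with $r\ge7$. This solves the
saturation problem of Bourjaily, Plesser and Vergu for all but thirteen
simple Lie algebras. For $\sll_N$ we also find the least loop order for
each number of legs separately.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}
Let $\g$ be a complex simple Lie algebra with dual Coxeter number
$h^\vee$, and let $\kappa$ be a nonzero multiple of its Killing form. A
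\emph{diagram} is a finite connected graph with $n\ge2$ numbered univalent
vertices, called \emph{legs}, whose other vertices are trivalent and carry
a cyclic order of their half-edges. Its number of \emph{loops} is its first
Betti number. Placing the tensor $\kappa([x,y],z)$ at each trivalent vertex
and contracting along the edges with $\kappa$ gives a multilinear form on
$\g^n$, the \emph{colour factor} of the diagram. These forms carry the
whole dependence of the $n$-gluon amplitudes of pure Yang--Mills theory on
the gauge algebra \cite{Cvitanovic}. In knot theory they are the values of
the weight system of $\g$ on connected Jacobi diagrams \cite{BarNatan}.

We write $\cC^L_n$ for the span of the colour factors with $n$ legs and at
most $L$ loops. Inserting a bubble into an edge multiplies a colour factor
by a nonzero scalar, so the diagrams with exactly $L$ loops have the same
span. It lies in the space $\cI_n$ of multilinear forms on $\g^n$ that are
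invariant under $\Aut\g$. We study the \emph{saturation orders}
\[
s(\g,n)=\inf\{L:\cC^L_n=\cI_n\},\quad
\sigma(\g,n)=\max_{2\le m\le n}s(\g,m),\quad
\sigma(\g)=\sup_{n\ge2}s(\g,n).
\]

Bourjaily, Plesser and Vergu \cite{BPV} use representation theory to count
the invariant tensors available to an amplitude when $\g$ is fixed and $n$
is arbitrary. The first of their open problems \cite[\S5.1]{BPV} concerns
the tensors that perturbation theory actually requires. They point out
that some, such as the symmetric cubic invariant of $\sll_N$, never occur.
This is the reason for using $\Aut\g$ in the definition of $\cI_n$. They
expect that all allowed tensors have been generated once a certain loop
order is reached. We prove this expectation and determine that order.

Earlier work treats few loops or few legs. Del Duca, Dixon and Maltoni
\cite{DDM} gave spanning sets for $L=0$ and $L=1$ in 2000. Bern, Carrasco,
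Dixon, Johansson and Roiban \cite{BCDJR} treated four legs and at most four
loops in 2010. Naculich \cite{Naculich}, Edison and Naculich \cite{Edison},
and Naculich and Osathapan \cite{Osathapan} studied the colour factors with
four or five legs that arise by repeatedly attaching rungs. Dunbar
\cite{Dunbar} recently computed relations among two-loop colour factors,
including those with seven legs. Our results hold for every number of legs.

\begin{theorem}\label{Main}
Let $\g$ be a complex simple Lie algebra.
\begin{enumerate}
\item The number $\sigma(\g)$ is finite.
\item If $\g$ is $\sll_N$ with $N\ge2$, or $\so_N$ with $N\ge10$, or
$\spp_{2r}$ with $r\ge7$, then $\sigma(\g)=h^\vee-1$.
\end{enumerate}
\end{theorem}

The three values in part (2) are $N-1$, $N-3$ and $r$. For instance, two
loops produce every colour structure of pure $\mathrm{SU}(3)$ gauge theory,
for any number of gluons. Part (2) is a consequence of the next two
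theorems.

\begin{theorem}\label{TypeA}
For $N\ge2$ we have $s(\sll_N,2)=s(\sll_N,3)=0$, and for $n\ge4$
\[
s(\sll_N,n)=\begin{cases}
\min\{N-1,n-1\}&\text{if $n$ is even,}\\
\min\{N-1,n-3\}&\text{if $n$ is odd and $N\ge3$,}\\
0&\text{if $n$ is odd and $N=2$.}
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{TypeBCD}
Let $\g$ be $\so_N$ with $N\ge7$ or $\spp_{2r}$ with $r\ge2$. Let $n\ge4$
and put $k=\min\{h^\vee-1,\lfloor n/2\rfloor\}$. If $k\ge7$ then
$\sigma(\g,n)=k$. If $k\le6$ then $k\le\sigma(\g,n)\le\min\{k+3,7\}$.
\end{theorem}

We do not determine $\sigma(\g)$ for the five exceptional Lie algebras, nor
for the eight classical ones that Theorem~\ref{Main}(2) omits. For the
latter, Theorem~\ref{TypeBCD} gives its value to within three. We also do
not compute the dimension of $\cC^L_n$ below the saturation order.

The dual Coxeter number plays a similar role in the work of Cachazo,
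Douglas, Seiberg and Witten on chiral rings \cite{CDSW,Witten}. They show
for classical $\g$ that the glueball field $S$ satisfies $S^{h^\vee}=0$ and
$S^{h^\vee-1}\ne0$. Our lower bound in Theorem~\ref{TypeBCD} combines a
multilinear form of the second statement with a loop count familiar from
\cite{DGLVZ}. Graphs in the projective plane, on which our upper bound
rests, occur in the same context in \cite{INO}.

The paper is organized as follows. In \S\ref{Forests} we let forests of
binary trees act on invariant tensors, which permits us to work modulo
Lie brackets. In \S\ref{Closed} we recall how colour factors expand over
surfaces. Finiteness is proved in \S\ref{Finiteness}. In \S\ref{Diagonal}
we use planar graphs to prescribe the values of a colour factor on diagonal
matrices, and in \S\ref{ProofA} we deduce Theorem~\ref{TypeA}. For the
orthogonal and symplectic algebras we show in \S\ref{Traces} that products
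of at most $h^\vee-1$ traces span the invariants. Two graphs with a unique
embedding in the projective plane are given in \S\ref{Projective}, and they
are used in \S\ref{Conversion} to turn products of traces into colour
factors. The lower bound in \S\ref{Lower} completes the proof of
Theorem~\ref{TypeBCD}. We close with examples in \S\ref{Examples}.

\section{Forests and modules}\label{Forests}
Consider a forest of $m$ binary trees whose leaves are numbered $1,\dots,n$.
Reading each node as a Lie bracket turns it into a map $\g^n\to\g^m$, along
which we can pull back multilinear forms. Forests compose by grafting, and
each is, up to a numbering of its leaves, a product of forests with one
node; see \cite[Lemma~2]{BishopPfeiffer}. The whole action is therefore
generated by permutations and the substitution
\begin{equation}\label{Bracket}
\omega\longmapsto\omega([x_1,x_2],x_3,\dots,x_n).
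\end{equation}

By a \emph{module} we mean a sequence $M=(M_n)_{n\ge1}$ of
$\sym{n}$-stable spaces of multilinear forms on $\g^n$ that is closed under
\eqref{Bracket}. These are modules over the category associated with the
Lie operad, as studied in \cite{Powell}. We let $\rad M_n\subseteq M_n$ be
the span of the forms obtained from $M_{n-1}$ by \eqref{Bracket} and a
permutation of the arguments, with $\rad M_1=0$.

The sequence $\cI$ is a module with $\cI_1=0$. So is $\cC^L$, with
$\cC^L_1=0$, because grafting trees onto the legs of a diagram creates no
loops. Sums of modules are modules. Nakayama's lemma takes the following
form.

\begin{lemma}\label{Nakayama}
Let $M$ and $M'$ be modules. If $M_m\subseteq M'_m+\rad M_m$ for all
$m\le n$, then $M_m\subseteq M'_m$ for all $m\le n$.
\end{lemma}

\begin{proof}
Use induction on $m$. If $M_{m-1}\subseteq M'_{m-1}$ then
$\rad M_m\subseteq\rad M'_m\subseteq M'_m$.
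\end{proof}

Throughout, $(e_a)$ and $(e^a)$ are bases of $\g$ dual under $\kappa$. We
put
\[
\Omega=\sum_a\ad e_a\otimes\ad e^a\in\End(\g\otimes\g)
\]
and denote the exchange of the two tensor factors by $P$. For $m\ge1$ the
operators $\Omega^m$ and $P\Omega^m$, regarded as forms in four arguments,
are up to sign the colour factors of ladders with $m$ rungs. They belong to
$\cC^{m-1}_4$.

\section{Closed graphs and surfaces}\label{Closed}
Let $X$ be a connected cubic graph without legs, with cyclic orders at its
vertices and oriented edges. We also admit a circle, viewed as one edge
without vertices. Attaching the leg $i$ to an edge inserts $\ad x_i$ into
the contraction along that edge. When several legs are attached to one edge
we place them in increasing order. Extending multilinearly in the choice of
edges, we obtain a form
\[
w(X;c_1,\dots,c_n)\in\cC^L_n
\]
for any complex $1$-cochains $c_1,\dots,c_n$ of $X$, where $L$ is the number
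of loops of $X$.

For classical $\g$ we take $\kappa(x,y)=\tr(xy)$ in the defining
representation and use the standard expansions over surfaces
\cite{Cvitanovic}, \cite[\S6]{BarNatan}, which we now recall.

Let first $\g=\sll_N$. We extend every form to $\gl_N$ so that it vanishes
when an argument is scalar. The identity matrix is central and orthogonal
to all brackets. Hence the extended colour factor of a diagram with a
trivalent vertex is its colour factor for $\gl_N$. Write each vertex as
$\tr(xyz)-\tr(xzy)$ and contract using the matrix units $E_{ab}$. The result
is a signed sum over \emph{rotation systems}, that is, choices of a cyclic
order at each trivalent vertex. A rotation system thickens the diagram to
an oriented surface and contributes one trace for each boundary circle, or
\emph{face}. With $L$ loops there are at most $L+1$ faces. Thus
\begin{equation}\label{FewTraces}
\text{for $n\ge3$, each form in $\cC^L_n$ is a combination of products of
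at most $L+1$ traces.}
\end{equation}
For diagonal matrices $x_i$ with entries $x_i(1),\dots,x_i(N)$ the
expansion reads
\begin{equation}\label{StateSumA}
w(X;c_1,\dots,c_n)(x_1,\dots,x_n)
=\sum_\rho\pm\sum_\lambda\prod_{i=1}^n\sum_\phi
c_i(\partial\phi)\,x_i(\lambda(\phi)).
\end{equation}
Here $\rho$ runs over the rotation systems of $X$, $\phi$ over the faces of
$\rho$, and $\lambda$ over the maps from the faces to $\{1,\dots,N\}$. The
sign changes whenever the order at one vertex is reversed.

Now let $V$ be an $N$-dimensional space with a nondegenerate symmetric
($\varepsilon=1$) or alternating ($\varepsilon=-1$) form. Let $A^*$ be the
adjoint of $A\in\End V$ and let $\g=\{x:x^*=-x\}$. Then
$\kappa([x,y],z)=2\tr(xyz)$ on $\g$, and for all $A,B\in\End V$
\begin{align}
\sum_a\tr(Ae_a)\tr(Be^a)&=\tfrac12\bigl(\tr(AB)-\tr(AB^*)\bigr),
\label{Join}\\
\sum_a\tr(Ae_aBe^a)&=\tfrac12\bigl(\tr A\,\tr B-\varepsilon\tr(AB^*)\bigr).
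\label{Split}
\end{align}
In this case we also allow $X$ to have a vertex of degree four. It carries
a cyclic order and the tensor $\tr(x_1x_2x_3x_4)$, and
$w(X;c_1,\dots,c_n)$ is defined as before.

A \emph{thickening} of $X$ has a disc for each vertex and a band for each
edge. The bands are attached in the given cyclic orders, each with or
without a half twist. We again call the boundary circles faces, and orient
them arbitrarily. Applying \eqref{Join} or \eqref{Split} to every edge
expresses $w(X;c_1,\dots,c_n)$ as a sum with one term for each thickening.
Up to the order of the letters inside the traces, this term is a nonzero
constant times
\begin{equation}\label{StateSumB}
\sum_{\pi}\ \prod_{i=1}^nc_i\bigl(\partial\pi(i)\bigr)
\prod_\phi\tr\Bigl(\prod_{\pi(i)=\phi}x_i\Bigr),
\end{equation}
where $\pi$ runs over the maps from $\{1,\dots,n\}$ to the faces. Indeed,
$\ad x_i$ puts $x_i$ on one side of a band and $-x_i$ on the other, and
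reading part of a face backwards replaces $x_i$ by $x_i^*=-x_i$.

\section{Finiteness}\label{Finiteness}
In this section $\g$ is any simple Lie algebra and $d=\dim\g$. The first
lemma is of a well-known kind; compare \cite{Schrijver}.

\begin{lemma}\label{Disconnected}
The space $\cI_n$ is spanned by products of colour factors in disjoint
sets of arguments.
\end{lemma}

\begin{proof}
Let $O$ be the orthogonal group of $\kappa$ and let $f\in\Lambda^3\g^*$ be
the form $\kappa([x,y],z)$. Its stabilizer in $O$ is $\Aut\g$. Each point
of the closure of $Of$ defines a Lie bracket on the space $\g$ with the same
Killing form as the original one. This bracket is semisimple, so its
stabilizer has dimension $d$. All orbits in the closure therefore have equal
dimension, and $Of\cong O/\Aut\g$ is closed.

A form $\omega\in\cI_n$ defines an equivariant morphism
$Of\to(\g^*)^{\otimes n}$ sending $f$ to $\omega$. Since $O$ is reductive,
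this extends to an equivariant polynomial map on $\Lambda^3\g^*$. By the
first fundamental theorem for $O$ \cite{Weyl}, such a map is a combination
of contractions of copies of its argument. So $\omega$ is a combination of
colour factors of possibly disconnected graphs. Components without legs
contribute scalars, and components with one leg contribute zero.
\end{proof}

\begin{lemma}\label{Connect}
The product of a form in $\cC^L$ and a form in $\cC^{L'}$, in disjoint sets
of arguments, lies in $\cC^{L+L'+3}$.
\end{lemma}

\begin{proof}
Up to a common nonzero factor, the eigenvalues of $\Omega$ on $S^2\g$ are
among $2h^\vee$ and the three Vogel parameters of $\g$, and none of these
is zero \cite{LM}. Hence $1+P=(1+P)q(\Omega)$ for a polynomial $q$ of degree
at most four without constant term. This shows that
\[
\kappa(x_1,x_3)\kappa(x_2,x_4)+\kappa(x_1,x_4)\kappa(x_2,x_3)\in\cC^3_4.
\]
The three sums obtained by permuting the arguments span the three products,
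so $\kappa(x_1,x_3)\kappa(x_2,x_4)\in\cC^3_4$. Write this form as a
combination of diagrams, and glue their legs $3$ and $4$ to a leg of the
first and of the second factor respectively. The glued edges are bridges,
so the numbers of loops add.
\end{proof}

We shall use the polarized Cayley--Hamilton identity \cite{Procesi}. For
square matrices of size $m$ it states that
\begin{equation}\label{CH}
\sum_{\pi\in\sym{m+1}}\sgn(\pi)\tr_\pi(A_1,\dots,A_{m+1})=0,
\end{equation}
where $\tr_\pi$ is the product of the traces along the cycles of $\pi$. It
rewrites any product of traces as a combination of products of at most $m$
traces.

\begin{proof}[Proof of Theorem~\ref{Main}(1)]
Let $B=\CC[\g^d]^{\Aut\g}$ and let $B_0$ be the subalgebra generated by the
functions $\tr(\ad y_{i_1}\cdots\ad y_{i_m})$. Then $B$ is a finite
$B_0$-module; compare \cite{Vinberg}. Indeed, if these functions vanish at
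$(y_1,\dots,y_d)$, then the $\ad y_i$ generate a nilpotent associative
algebra. The $y_i$ then lie in the nilradical of a Borel subalgebra, so all
homogeneous invariants of positive degree vanish there. Hilbert's
finiteness criterion now applies.

Choose finitely many multihomogeneous module generators. By
Lemmas~\ref{Disconnected} and~\ref{Connect} there is an $L_0$ such that each
nonconstant generator is obtained from a form in $\cC^{L_0}$ by substituting
the $y_i$ for its arguments. By \eqref{CH} the algebra $B_0$ is spanned by
products of at most $d$ traces, each of which comes from a one-loop
diagram. Put $L=L_0+4d$. By Lemma~\ref{Connect} every homogeneous element of
$B$ of positive degree is a sum of such specializations of forms in
$\cC^L$.

The part of $B$ of degree $n$ is
$\cI_n\otimes_{\sym{n}}(\CC^d)^{\otimes n}$. We have thus shown that
\[
(\cI_n/\cC^L_n)\otimes_{\sym{n}}(\CC^d)^{\otimes n}=0.
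\]
The $\sym{n}$-module $\cI_n/\cC^L_n$ is a subquotient of
$(\g^*)^{\otimes n}$, so its constituents have at most $d$ rows. By
Schur--Weyl duality it is zero.
\end{proof}

\section{Restriction to diagonal matrices}\label{Diagonal}
In this section and the next, $\g=\sll_N$ and forms are extended to $\gl_N$
as in \S\ref{Closed}. In particular
$\kappa(x,y)=\tr(xy)-\tr x\,\tr y/N$. The following lemma is the
multilinear part of a theorem of Vaccarino \cite{Vaccarino} and Domokos
\cite{Domokos}.

\begin{lemma}\label{Chevalley}
A form in $\cI_n$ that vanishes on diagonal matrices lies in $\rad\cI_n$.
In particular $\cI_n=\rad\cI_n$ for odd $n$.
\end{lemma}

\begin{proof}
Let $\tilde\cI$ be the module of $\mathrm{GL}_N$-invariant multilinear forms
on $\gl_N$. By the first fundamental theorem and \eqref{CH}, it is spanned
by products of at most $N$ traces. Modulo $\rad\tilde\cI_n$ such a product
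depends only on the partition of $\{1,\dots,n\}$ into its traces. Its value
at $(E_{i_1i_1},\dots,E_{i_ni_n})$ is $1$ if the indices are constant on
each block, and $0$ otherwise. By triangularity these functions of the
indices are linearly independent for the partitions with at most $N$ blocks.
A form vanishing on diagonal matrices therefore lies in $\rad\tilde\cI_n$.

Restricting to $\sll_N$ and averaging over the automorphism $x\mapsto-x^t$
maps $\tilde\cI$ to $\cI$, fixes $\cI$, and commutes with \eqref{Bracket}.
This gives the first claim. The second follows because $x\mapsto-x^t$
negates diagonal matrices.
\end{proof}

Let $\omega\in\cI_n$. Put $p=0$ if $n$ is even and $p=2$ if $n$ is odd.
Identifying diagonal matrices with $\CC^N$, we define a form $\omega^\flat$
in $n-p$ arguments from $\CC^N$ by
\[
\omega^\flat(x_1,\dots,x_{n-p})=\begin{cases}
\omega(x_1,\dots,x_n)&\text{if $p=0$,}\\
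\omega(E_{12},E_{21},x_1,\dots,x_{n-2})&\text{if $p=2$.}
\end{cases}
\]
We call the indices greater than $p$ \emph{free}. The form $\omega^\flat$
has three properties.
\begin{enumerate}
\item[(i)] It vanishes if an argument is $(1,\dots,1)$.
\item[(ii)] It is invariant under permutations of the free indices.
\item[(iii)] If $p=2$, exchanging the indices $1$ and $2$ changes its sign.
\end{enumerate}
For (iii), apply $x\mapsto-x^t$ followed by conjugation with the
transposition $(1\,2)$.

For a tuple $\mathbf i$ of indices, $\omega^\flat(\mathbf i)$ denotes the
value at the corresponding standard basis vectors. The \emph{width} of a
nonzero $\omega^\flat$ is the largest number of distinct free indices in a
tuple with $\omega^\flat(\mathbf i)\ne0$. The next proof uses the fact that
the terms of \eqref{StateSumA} with most faces come from the planar
embeddings, as in \cite{FourColour}.

\begin{proposition}\label{Width}
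Let $\omega\in\cI_n$ and suppose that $\omega^\flat$ is nonzero of width
$m$. Put $L=m-1$ if $n$ is even and $L=m$ if $n$ is odd. Then
$\omega^\flat=\eta^\flat$ for some $\eta\in\cC^L_n$.
\end{proposition}

\begin{proof}
By induction on $m$ it suffices to find $\eta\in\cC^L_n$ such that
$(\omega-\eta)^\flat$ is zero or has smaller width. Write
$(a)_j=a(a-1)\cdots(a-j+1)$ and $\gamma_j=(N-p)_j/(m)_j$ for $0\le j\le m$.
Define a form $f$ on $\CC^{p+m}$ by
\[
f(\mathbf i)=\gamma_j\,\omega^\flat(\mathbf i),
\]
where $j$ is the number of distinct free indices in $\mathbf i$. It inherits
(ii) and (iii).

To check (i), fix all indices but one, and suppose that $j$ distinct free
indices occur among the fixed ones. Property (i) for $\omega^\flat$ reads
$A+(N-p-j)B=0$. Here $B$ is the value when the remaining index is free and
new, and $A$ is the sum of the other values. If $j<m$, the corresponding sum
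for $f$ is
\[
\gamma_jA+(m-j)\gamma_{j+1}B=\gamma_j\bigl(A+(N-p-j)B\bigr)=0.
\]
If $j=m$, the term with $B$ is zero or absent, and the sum for $f$ is
$\gamma_mA=0$. Thus $f\in U^{\otimes(n-p)}$, where $U$ is the space of
linear forms on $\CC^{p+m}$ vanishing at $(1,\dots,1)$.

Now consider the form on $\CC^N$ given by
\[
\tilde f(x_1,\dots,x_{n-p})
=\sum_\lambda f(x_1\circ\lambda,\dots,x_{n-p}\circ\lambda),
\]
where $\lambda$ runs over the maps $\{1,\dots,p+m\}\to\{1,\dots,N\}$ fixing
$1,\dots,p$. It vanishes on tuples with more than $m$ distinct free indices.
On tuples with exactly $m$ it equals $m!\,\gamma_m\,\omega^\flat$, and
$\gamma_m\ne0$. So it remains to realize a nonzero multiple of $\tilde f$ by
$L$-loop diagrams, up to terms of width less than $m$.

Since $f\ne0$ we have $p+m\ge2$. If $p+m=2$, then $f$ is a multiple of
$\prod_i(x_i(1)-x_i(2))$. In this case we use the one-loop form
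$\tr(\ad x_1\cdots\ad x_n)$ if $p=0$, and the tree
$\kappa(y,\ad x_1\cdots\ad x_{n-2}\,z)$ if $p=2$.

Suppose that $p+m\ge3$. Let $X$ be the theta graph if $p+m=3$. Otherwise let
$X$ be a $3$-connected planar cubic graph with $p+m$ faces, obtained from
the tetrahedron by truncating vertices. Then $X$ has exactly two rotation
systems with $p+m$ faces, and they are mirror images. This is clear for the
theta graph and is Whitney's theorem \cite{Whitney} otherwise. All other
rotation systems have fewer faces.

Fix one of the two embeddings and number its faces so that faces $1$ and
$2$ share an edge $e$. The only linear relation between the boundaries of
the faces is that their sum is zero. Hence
\[
c\longmapsto\Bigl(x\mapsto\sum_\phi c(\partial\phi)\,x(\phi)\Bigr)
\]
maps the $1$-cochains onto $U$. Attach $n-p$ legs to $X$ according to a
combination of tuples of cochains that maps to $f$. If $p=2$, also cut $e$
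and use its ends as the first two legs. The resulting diagrams are connected
and have $L$ loops.

We evaluate them by \eqref{StateSumA}. If $p=2$, inserting $E_{12}$ and
$E_{21}$ restricts that sum to the labellings in which the two sides of $e$
carry $1$ and $2$ in a prescribed order. We order the first two legs so that
face $1$ receives the label $1$. The chosen embedding then contributes
$\pm\tilde f$. Passing to the mirror image reverses an even number of
vertices, negates every $\partial\phi$, and exchanges the sides of $e$. If
$p=0$ this changes nothing, as $n$ is even. If $p=2$ the sign $(-1)^{n-2}$
is cancelled by (iii). So the two embeddings contribute $\pm2\tilde f$. The
other rotation systems have fewer than $m$ faces with unrestricted labels,
and contribute terms of width less than $m$.
\end{proof}

\section{Saturation for the special linear algebras}\label{ProofA}
We now prove Theorem~\ref{TypeA}. The space $\cI_2$ is spanned by $\kappa$
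and $\cI_3=\rad\cI_3$, which settles $n=2$ and $n=3$. For even $m$ the width
of a form in $\cI_m$ is at most $\min\{N,m\}$. Lemma~\ref{Nakayama},
Lemma~\ref{Chevalley} and Proposition~\ref{Width} therefore give
\begin{equation}\label{UpperA}
\sigma(\sll_N,n)\le\min\{N,2\lfloor n/2\rfloor\}-1.
\end{equation}
This is the required upper bound when $n$ is even, and when $n$ is odd and
$3\le N\le n-2$. The next two lemmas cover the other cases.

\begin{lemma}\label{OddA}
If $n\ge5$ is odd and $N\ge n-1$, then $\cC^{n-3}_n=\cI_n$.
\end{lemma}

\begin{proof}
Put $L=n-3$. By \eqref{UpperA} we have $\cC^L_{n-2}=\cI_{n-2}$, so
$\rad\cI_{n-1}\subseteq\cC^L_{n-1}$. Let $\omega_0\in\cI_{n-1}$ be the
symmetrization of a product of copies of $\kappa$. Its value at
$(E_{11},\dots,E_{n-1,n-1})$ is a power of $-1/N$. Subtracting a multiple of
$\omega_0$ from any form in $\cI_{n-1}$ thus makes its restriction zero or
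of width at most $n-2$. By Proposition~\ref{Width} and Lemma~\ref{Chevalley},
\[
\cI_{n-1}=\cC^L_{n-1}+\CC\omega_0.
\]
Since $\cI_n=\rad\cI_n$, it suffices to show that
$\omega=\omega_0([y,z],x_1,\dots,x_{n-2})$ lies in $\cC^L_n$.

By (iii), $\omega^\flat$ vanishes on tuples all of whose indices are free.
It is therefore zero or of width at most $n-3$, and Proposition~\ref{Width}
gives $\eta\in\cC^L_n$ with $\eta^\flat=\omega^\flat$. After symmetrizing we
may assume that $\eta$, like $\omega$, is symmetric in its last $n-2$
arguments.

Put $\zeta=\omega-\eta$. Diagonalizable matrices are dense, so $\zeta$ is
determined by the values $\zeta(y,z,x,\dots,x)$ with $x$ diagonal and $y,z$
matrix units. By invariance under the diagonal torus, such a value is zero
unless $y$ and $z$ are diagonal or $(y,z)=(E_{ab},E_{ba})$ with $a\ne b$.
In the first case it is zero because $n$ is odd. In the second it is a value
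of $\zeta^\flat=0$, after a permutation of the indices. Hence $\omega=\eta$.
\end{proof}

\begin{lemma}
If $N=2$ and $n\ge3$ is odd, then $\cC^0_n=\cI_n$.
\end{lemma}

\begin{proof}
Identify $\sll_2$ with $\CC^3$ under the cross product. By the first
fundamental theorem for $\mathrm{SO}_3$, the space $\cI_n$ is spanned by
products of one determinant and several inner products. The determinant is
the colour factor of a tree. Polarizing the identity
\[
(a\cdot a)\,b\times c
=(a\times b)\times(a\times c)-a\times(a\times(b\times c))
\]
in $a$, we see that an inner product times a tree with a trivalent vertex is
again a combination of such trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TypeA}]
Only the lower bounds remain. Note that
$\kappa(E_{aa},E_{bb})=\delta_{ab}-1/N$ is never zero.

Let $n\ge4$ be even. Evaluate forms at diagonal matrix units with
$\min\{N,n\}$ distinct indices. A product of fewer than $\min\{N,n\}$ traces
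vanishes there, while a product of copies of $\kappa$ does not. By
\eqref{FewTraces}, $\cC^L_n=\cI_n$ forces $L+1\ge\min\{N,n\}$.

Let $n\ge5$ be odd, let $N\ge3$, and put $q=\min\{N-2,n-4\}$. Take the
alternating sum over all ways of inserting
\[
E_{12},\quad E_{21},\quad E_{11}-E_{22},\quad E_{11}+E_{22}
\]
into the first four arguments. Into the other arguments insert matrices
$E_{aa}$ with $a\ge3$, using $q$ distinct indices. A nonzero trace contains
either only matrices from the displayed list or only copies of one $E_{aa}$.
The alternating sum of a single trace of four matrices is zero, since a
cycle of length four is odd. So this functional kills every product of
fewer than $q+2$ traces.

It does not kill
$\kappa([x_1,x_2],x_3)\kappa(x_4,x_5)\cdots\kappa(x_{n-1},x_n)$. Indeed, only
the six terms with $x_4=E_{11}+E_{22}$ survive. They are equal, and they are
nonzero because $\kappa(E_{11}+E_{22},E_{aa})=-2/N$. By \eqref{FewTraces},
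$\cC^L_n=\cI_n$ forces $L\ge q+1=\min\{N-1,n-3\}$.
\end{proof}

\section{Products of traces}\label{Traces}
From here until the end of \S\ref{Conversion}, $\g\subseteq\End V$ is
$\so_N$ with $N\ge7$ or $\spp_N$ with $N=2r\ge4$. Let $\cT^j_n$ be the span
of the multilinear forms on $\g^n$ that are products of at most $j$ traces of
words in the arguments. Each $\cT^j$ is a module, and $\cT^0=0$.

By the first fundamental theorem \cite{Procesi}, the union of the $\cT^j_n$
consists of all multilinear forms invariant under the isometry group of $V$.
This group induces all automorphisms of $\g$ unless $\g=\so_8$. So the union
contains $\cI_n$, with equality if $\g\ne\so_8$.

\begin{proposition}\label{TraceBound}
Every multilinear product of traces in $n$ arguments lies in $\cT^k_n$,
where $k=\min\{h^\vee-1,\lfloor n/2\rfloor\}$.
\end{proposition}

\begin{proof}
A nonzero trace has at least two letters, which gives the bound
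$\lfloor n/2\rfloor$. It remains to rewrite a product of $h^\vee$ traces
using products of fewer traces.

Let $A$ be a self-adjoint operator on a symplectic space of dimension $2m$.
Then $\det(1+tA)$ is the square of a Pfaffian, which is a polynomial of
degree at most $m$ in $t$. So the coefficient of $t^{m+1}$ in
$\exp(\frac12\tr\log(1+tA))$ vanishes. Polarization gives the known identity
\begin{equation}\label{Pfaffian}
\sum_{\pi\in\sym{m+1}}\sgn(\pi)\,2^{-c(\pi)}\tr_\pi(A_1,\dots,A_{m+1})=0
\end{equation}
for self-adjoint $A_i$, where $c(\pi)$ is the number of cycles of $\pi$.

For $\g=\spp_{2r}$ take $m=r$ and $A_i=w_i+w_i^*$, where the $w_i$ are words.
Note that $w_i^*$ is a word up to sign and that $\tr A_i=2\tr w_i$. Then
\eqref{Pfaffian} rewrites a product of $r+1=h^\vee$ traces as required.

For $\g=\so_N$ we apply \eqref{Pfaffian} with $m=N$ to the symplectic space
$V\otimes\CC^2$. Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices. They are
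skew-adjoint for the alternating form on $\CC^2$ and satisfy $\tr\tau_a=0$
and $\tr(\tau_a\tau_b)=2\delta_{ab}$. For symmetric $u_i$ and skew $y_a,z_a$
in $\End V$, take the $N+1$ self-adjoint operators
\[
u_i\otimes1\quad(1\le i\le N-5),\qquad
y_a\otimes\tau_a,\quad z_a\otimes\tau_a\quad(1\le a\le3).
\]
A cycle containing exactly one of the last six has trace zero. So a nonzero
term of \eqref{Pfaffian} has at most $(N-5)+3$ cycles. The only nonzero term
with this many cycles is a nonzero multiple of
\[
\tr u_1\cdots\tr u_{N-5}\,\tr(y_1z_1)\tr(y_2z_2)\tr(y_3z_3).
\]
Every product of $N-2=h^\vee$ traces has this shape, because for a word
$w=xw'$ with $x\in\g$ we have $2\tr w=\tr(w+w^*)=\tr(x(w'-w'^*))$.
\end{proof}

\section{Two graphs in the projective plane}\label{Projective}
Let $X_5$ have the vertices $o,a,b,c,d,u,v$ and the edges
\[
oa,\ ob,\ oc,\ od,\ ad,\ bc,\ ua,\ ub,\ vc,\ vd,\ uv.
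\]
The vertex $o$ has degree four, and we give its edges the cyclic order
$oa,ob,od,oc$. The other vertices are trivalent.

Let $X_7$ be the cubic graph consisting of a cycle $Z$ with vertices
$0,1,\dots,7$, the two chords $15$ and $37$, a square $0'2'4'6'$, and the
four edges $ii'$ for $i=0,2,4,6$. The graph $X_j$ has $j$ loops.

\begin{proposition}\label{Unique}
For $j=5$ and $j=7$, exactly one thickening of $X_j$ has at least $j$ faces.
It has exactly $j$ faces, and their boundaries are linearly independent in
$H_1(X_j;\CC)$.
\end{proposition}

\begin{proof}
Capping the faces of a thickening with $\varphi$ faces gives a closed
surface of Euler characteristic $1-j+\varphi$. If $\varphi\ge j$, this
surface is the sphere or $\RP$. We show that $X_j$ embeds in $\RP$, that all
its embeddings there are cellular, and that they all have the same facial
walks. For $X_5$ we consider only embeddings that respect the cyclic order
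at $o$ up to reversal.

This suffices. An embedding in the sphere would give one in $\RP$ that is
not cellular. The facial walks determine the twists of all bands, as $X_j$
is a simple graph of minimum degree three. Finally the boundaries of the
faces are independent because $H_2(\RP;\CC)=0$.

In an embedding of $X_5$ the triangles $oad$ and $obc$ meet only at $o$,
where they cross. They are therefore both one-sided and, like two projective
lines, they cut $\RP$ into two discs. Each disc contains two opposite
corners at $o$, so their boundary walks are $aobcod$ and $bodaoc$. The five
remaining edges form a tree with leaves $a,b,c,d$, which must lie in one of
the discs. This tree contains disjoint paths from $a$ to $b$ and from $c$
to $d$. These pairs interlace on the boundary of the second disc. So the
tree lies in the first disc, where it embeds uniquely and creates four
faces.

For $X_7$, let $B$ be the square together with the four edges $ii'$. It
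contains disjoint paths joining $0$ to $2$ and $4$ to $6$, and also disjoint
paths joining $2$ to $4$ and $6$ to $0$. Hence, when $B$ is drawn in a disc
with its ends on the boundary, they appear in the cyclic order $0,2,4,6$ or
its reverse. The drawing is then unique and has five faces.

Suppose first that $Z$ is one-sided. Cutting along it gives a disc whose
boundary is the double cover $\mathbb Z/16$ of $Z$. The ends of $B$ divide
this boundary into four gaps. Their lengths add up to $16$, and they are
either all congruent to $2$ or all congruent to $6$ modulo $8$. So they are
$2,2,2,10$. Each chord joins two odd points at distance four in a single
gap, which must be the long one. Let $t,t+2,\dots,t+8$ be the odd points of
that gap. One chord joins $t+2$ to $t+6$, and the other joins $t+4$ to $t$
or to $t+8$. They cross, so this case is impossible.

Thus $Z$ divides $\RP$ into a disc $D$ and a M\"obius band $M$. Any two of
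the three pieces $15$, $37$ and $B$ contain paths with interlacing ends, so
at most one piece lies in $D$. By symmetry we may assume that the chord $15$
lies in $M$. It does not separate $M$, since another piece in $M$ joins the
two arcs of $Z$ between $1$ and $5$. Cutting $M$ along the chord therefore
gives a disc with boundary walk
\[
1,2,3,4,5,1,0,7,6,5.
\]
The even vertices appear here in the order $2,4,0,6$, so $B$ cannot lie in
$M$. Hence $B$ lies in $D$ and the chord $37$ lies in $M$. Both can be
drawn there in exactly one way, giving five faces in $D$ and two in $M$.
\end{proof}

\section{From traces to diagrams}\label{Conversion}
We call a pair $(j,L)$ with $j\ge1$ \emph{admissible} if
$\cT^j\subseteq\cC^L+\cT^{j-1}$. Admissible pairs propagate along diagonals,
so that only three have to be found directly.

\begin{lemma}\label{Propagate}
If $(j,L)$ is admissible, then so is $(j+1,L+1)$.
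\end{lemma}

\begin{proof}
Consider the contraction $\omega\mapsto\sum_a\omega(x_1,\dots,x_n,e_a,e^a)$.
It joins two legs of a diagram, and so maps $\cC^L$ to $\cC^{L+1}$. By
\eqref{Join} and \eqref{Split} it maps $\cT^{j-1}$ to $\cT^j$. By
\eqref{Split}, a product of $j+1$ traces is congruent modulo $\cT^j$ to the
contraction of a form in $\cT^j$. The claim follows.
\end{proof}

We need the decomposition $S^2\g=\CC\oplus Y_1\oplus Y_2\oplus Y_3$, where
$Y_1$ is the space of traceless self-adjoint operators on $V$. The following
table gives the partitions labelling the summands and the eigenvalues of
$\Omega$ on them, up to a common factor.
\[
\begin{array}{c|ccc|ccc}
&Y_1&Y_2&Y_3&\Omega|_{Y_1}&\Omega|_{Y_2}&\Omega|_{Y_3}\\\hline
\so_N&(2)&(2,2)&(1^4)&4-N&2&-4\\
\spp_N&(1,1)&(2,2)&(4)&-4-N&-2&4
\end{array}
\]
The eigenvalues come from the Casimir values
$\sum_i\lambda_i(\lambda_i+N+1-\varepsilon-2i)$. They are nonzero, and they
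are distinct unless $\g=\so_8$. We assume that $\g\ne\so_8$ in the next three
lemmas.

\begin{lemma}\label{OneTrace}
The pair $(1,4)$ is admissible.
\end{lemma}

\begin{proof}
Choose a polynomial $q$ of degree at most three without constant term such
that $q(\Omega)$ is $1$ on $Y_1$ and $0$ on $Y_2$ and $Y_3$. For $x\in\g$ and
$n\ge2$,
\[
\tr_{Y_1}(x^n)=\tfrac12\tr_{\g\otimes\g}\bigl((1+P)\,q(\Omega)\,x^n\bigr).
\]
The term with $\Omega^m$ is obtained by attaching legs to connected cubic
graphs with $2m$ vertices, and hence with $m+1\le4$ loops. The trace
$\tr_\g(x^n)$ comes from a one-loop diagram. The two representations
$Y_1\oplus\CC$ and $\g$ are $S^2V$ and $\Lambda^2V$ in some order, so
\[
\tr_{Y_1}(x^n)-\tr_\g(x^n)=\varepsilon\,2^n\tr_V(x^n).
\]
Thus the symmetrization of $\tr(x_1\cdots x_n)$ lies in $\cC^4_n$. It spans
$\cT^1_n$ modulo $\rad\cT^1_n$, and Lemma~\ref{Nakayama} gives
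$\cT^1\subseteq\cC^4$.
\end{proof}

\begin{lemma}\label{Quartic}
The form $\tr(x_1x_2x_3x_4)$ is the sum of a form in $\cC^1_4$ and a
combination of products of two copies of $\kappa$.
\end{lemma}

\begin{proof}
Self-adjoint and skew-adjoint operators are orthogonal under the trace form,
so
\[
4\tr(x_1x_2x_3x_4)=\kappa([x_1,x_2],[x_3,x_4])
+\tr\bigl((x_1x_2+x_2x_1)(x_3x_4+x_4x_3)\bigr).
\]
The first term is a tree. By Schur's lemma, the second is a combination of
the projections of $\g\otimes\g$ onto $\CC$ and onto $Y_1$. The projection
onto $\CC$ is a multiple of $\kappa(x_1,x_2)\kappa(x_3,x_4)$. Modulo this,
the projection onto $Y_1$ is $1+P$ times a quadratic polynomial in $\Omega$.
Its constant term gives products of two copies of $\kappa$, and its other
terms lie in $\cC^1_4$.
\end{proof}

\begin{lemma}\label{ManyTraces}
The pairs $(5,6)$ and $(7,7)$ are admissible.
\end{lemma}

\begin{proof}
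Let $(j,L)$ be one of these pairs. Every form $w(X_j;c_1,\dots,c_n)$ lies in
$\cC^L_n$. This is clear for $X_7$. For $X_5$ we substitute
Lemma~\ref{Quartic} at the vertex $o$. The resulting graphs have at most six
loops, and they are connected because $X_5$ remains connected when $o$ is
deleted.

Take a product $\omega$ of $j$ traces, and match its traces with the $j$
faces of the thickening in Proposition~\ref{Unique}. The boundaries of these
faces are independent. We can therefore choose $c_i$ to be $1$ on the
boundary of the face whose trace contains $x_i$, and $0$ on the other
boundaries. By \eqref{StateSumB}, this thickening contributes a nonzero
multiple of $\omega$ modulo $\rad\cT^j_n$. All other thickenings contribute
elements of $\cT^{j-1}_n$. Hence
\[
\cT^j_n\subseteq\cC^L_n+\cT^{j-1}_n+\rad\cT^j_n
\]
for all $n$, and Lemma~\ref{Nakayama} applies.
\end{proof}

\begin{corollary}\label{UpperB}
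If $\g\ne\so_8$, then $\cT^j\subseteq\cC^{j+3}$ and
$\cT^j\subseteq\cC^{\max\{j,7\}}$ for all $j\ge1$. If $\g=\so_8$, then
$\cT^j\cap\cI\subseteq\cC^{j+2}$.
\end{corollary}

\begin{proof}
Let $\g\ne\so_8$. By Lemmas~\ref{Propagate}, \ref{OneTrace}
and~\ref{ManyTraces}, the pairs $(i,i+3)$ for $i\ge1$, $(i,i+1)$ for
$i\ge5$, and $(i,i)$ for $i\ge7$ are admissible. Both inclusions follow by
induction on $j$.

Let $\g=\so_8$. Averaging over triality gives a projection $E$ from the
$\mathrm O_8$-invariant forms onto $\cI$. It commutes with permutations,
with \eqref{Bracket} and with contraction. The $(-4)$-eigenspace
$Y_1\oplus Y_3$ of $\Omega$ is the sum of the three images of $Y_1$ under
triality, so
\[
E\bigl(\tr_{Y_1}(x^n)\bigr)=\tfrac13\tr_{Y_1\oplus Y_3}(x^n).
\]
A quadratic polynomial in $\Omega$ without constant term is $1$ on this
eigenspace and $0$ on $Y_2$. The proof of Lemma~\ref{OneTrace} now gives
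$E\cT^1\subseteq\cC^3$. By \eqref{Split}, $E\cT^{j+1}$ is spanned by
$E\cT^j$ and its contractions. So $E\cT^j\subseteq\cC^{j+2}$ by induction.
\end{proof}

\section{Alternating functionals}\label{Lower}
The first lemma of this section holds for every simple Lie algebra. We call
a linear functional on $\cI_n$ \emph{alternating in $k$ arguments} if
$\sym{k}$, permuting the first $k$ arguments, acts on it by the sign.

\begin{lemma}\label{Alternating}
Let $n\ge4$ and let $\tau$ be a functional on $\cI_n$ that vanishes on
$\rad\cI_n$ and is alternating in $k$ arguments. Then $\tau$ vanishes on
$\cC^L_n$ for $L<k$.
\end{lemma}

\begin{proof}
If two legs of a diagram meet at a vertex, its colour factor lies in
$\rad\cI_n$. This includes all trees. Any other diagram is obtained by
attaching its legs to the edges of a closed graph $X$ as in \S\ref{Closed}.
Exchanging two neighbouring legs on an edge changes the colour factor by an
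element of $\rad\cI_n$, by the Jacobi identity. So it suffices to show that
\[
(c_1,\dots,c_n)\longmapsto\tau\bigl(w(X;c_1,\dots,c_n)\bigr)
\]
vanishes when $X$ has fewer than $k$ loops.

This multilinear function is zero if some $c_i$ is the coboundary of a
vertex. To see this, move the leg $i$ next to the vertex and use the
invariance of $\kappa([x,y],z)$. The function is thus defined on
$H^1(X;\CC)^n$. It is alternating in its first $k$ arguments, and
$\dim H^1(X;\CC)<k$.
\end{proof}

For the orthogonal algebras the next lemma is a multilinear version of the
statement $S^{N-3}\ne0$ of \cite{Witten}. We give a direct proof.

\begin{lemma}\label{Functional}
Let $k\ge2$. Suppose that $k$ is at most the rank of $\g$, or that
$\g=\so_N$ and $k\le N-3$. Then there is a nonzero functional on $\cI_{2k}$
that vanishes on $\rad\cI_{2k}$ and is alternating in $k$ arguments.
\end{lemma}

\begin{proof}
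In the first case choose orthonormal elements $t_1,\dots,t_k$ of a Cartan
subalgebra and put
\[
\tau(\omega)=\sum_{\pi\in\sym{k}}\sgn(\pi)\,
\omega(t_{\pi(1)},\dots,t_{\pi(k)},t_1,\dots,t_k).
\]
This vanishes on $\rad\cI_{2k}$ and takes the value $1$ on
$\prod_i\kappa(x_i,x_{k+i})$.

In the second case we wish to define $\tau$ by
\[
\tau\Bigl(\prod_{i=1}^k\tr(x_ix_{k+\pi(i)})\Bigr)=\sgn(\pi)
\qquad(\pi\in\sym{k})
\]
and by $\tau=0$ on all other products of traces. Substituting a bracket into
a nonzero product of traces creates a trace with at least three letters. So
$\tau$ has the required properties, provided that it is well defined.

Regard each letter $x_i$ as an element of $V\otimes V$, with two slots. A
perfect matching of the $4k$ slots gives a formal product of traces of words
in the $x_i$ and $x_i^*$. Replace $x_i^*$ by $-x_i$ and apply the rule above.
This defines a function $\tilde\tau$ on matchings. It changes sign when the
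two slots of a letter are exchanged. It also changes sign when two letters
are exchanged within one of the halves $x_1,\dots,x_k$ and
$x_{k+1},\dots,x_{2k}$.

By the second fundamental theorem for $\mathrm O_N$ \cite{Weyl}, the linear
relations among the matchings are spanned by the following ones. Choose
disjoint sets $J$ and $J'$ of $N+1$ slots each and a matching of the
remaining slots, and take the alternating sum over all bijections $J\to J'$.

In such a relation, at least $2N+2-2k\ge8$ letters have both slots in
$J\cup J'$. Sort these letters by their half and by their number of slots in
$J$. There are six classes, so two letters belong to the same class.
Exchange the slots of the one with the slots of the other, preserving $J$
and $J'$. The induced permutations of $J$ and $J'$ have the same sign, so
the relation is unchanged. But this exchange of slots is the exchange of two
letters in one half, possibly combined with the reversal of both. It
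therefore negates $\tilde\tau$, and $\tilde\tau$ vanishes on the relation.

Thus $\tilde\tau$ is defined on the $\mathrm O_N$-invariant multilinear forms
on $(V\otimes V)^{2k}$. Being skew in the slots of each letter, it depends
only on their restriction to $\so_N=\Lambda^2V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TypeBCD}]
We have $2\le k\le h^\vee-1$, and $h^\vee-1$ is the rank of $\spp_{2r}$ and
equals $N-3$ for $\so_N$. Lemmas~\ref{Alternating} and~\ref{Functional} give
$\sigma(\g,n)\ge s(\g,2k)\ge k$. By Proposition~\ref{TraceBound} we have
$\cI_m\subseteq\cT^k_m$ for all $m\le n$, so the upper bounds follow from
Corollary~\ref{UpperB}. For $\so_8$ note that $k\le5$, whence $k+2\le7$.
\end{proof}

Letting $n$ grow in Theorems~\ref{TypeA} and~\ref{TypeBCD} yields
Theorem~\ref{Main}(2).

\section{Examples}\label{Examples}
Table~\ref{Values} lists the first values given by Theorem~\ref{TypeA}. The
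saturation order is not monotone in the number of legs. For $N\ge4$, five
legs need only two loops while four legs need three. The second statement
agrees with the known fact that the two-loop colour factors with four legs
span at most five dimensions \cite{BCDJR,Naculich}, whereas $\dim\cI_4=6$.

\begin{table}[ht]
\caption{The saturation orders $s(\sll_N,n)$}\label{Values}
\[
\begin{array}{c|cccccc}
&n=4&5&6&7&8&9\\\hline
N=2&1&0&1&0&1&0\\
3&2&2&2&2&2&2\\
4&3&2&3&3&3&3\\
5&3&2&4&4&4&4\\
6&3&2&5&4&5&5\\
7&3&2&5&4&6&6\\
\ge8&3&2&5&4&7&6
\end{array}
\]
\end{table}

The same dimension count shows that Theorem~\ref{Main}(2) cannot hold for
every simple Lie algebra. For $\spp_4\cong\so_5$ we again have
$\dim\cI_4=6$, so $\sigma(\spp_4)\ge3$, although $h^\vee-1=2$.

For the exceptional algebras the problem is tied to the conjecture of
Cachazo, Douglas, Seiberg and Witten, in the form stated in
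\cite{EtingofKac}. Let $\theta_1,\theta_2$ be the two generic odd elements
of $\g$, with coordinates in $\Lambda(\g^*\oplus\g^*)$. Divide this algebra
by the coordinates of all brackets $[\theta_a,\theta_b]$, and let
$S=\kappa(\theta_1,\theta_2)$ in the quotient. With further odd variables
$\xi_1,\dots,\xi_{2k}$, evaluate forms in $\cI_{2k}$ at
\[
(\xi_1\theta_1,\dots,\xi_k\theta_1,\,
\xi_{k+1}\theta_2,\dots,\xi_{2k}\theta_2).
\]
This evaluation vanishes on $\rad\cI_{2k}$ and is alternating in $k$
arguments. It sends $\prod_i\kappa(x_i,x_{k+i})$ to
$\pm\xi_1\cdots\xi_{2k}S^k$. By Lemma~\ref{Alternating}, $S^k\ne0$ implies
$\sigma(\g)\ge k$ for $k\ge2$. For example, the theorem of Etingof and Kac
\cite{EtingofKac} that $S^3\ne0$ in type $G_2$ gives $\sigma(\g)\ge3$ in that
type. We do not know whether $\sigma(\g)=h^\vee-1$ for any exceptional $\g$.

\end{document}
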